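# On the existence of a stabilizable structural representation of nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract**: Writing a nonlinear state equation as $dx/dt=A(x)x+B(x)u$ is useful for design when the linear systems obtained by freezing the matrices are stabilizable. For systems with $m$ independent inputs, we give a necessary and sufficient condition for the existence of one smooth matrix function $A$ having this property at every state. The condition is that an explicit map into $\mathbb R^m\setminus\{0\}$ can be extended. It is not detected by the known pointwise tests, and it fails for the double integrator written in certain quadratic coordinates. Switching between two smooth matrix functions, however, is always sufficient. For polynomial systems, the question of whether the switching can be avoided is algorithmically decidable exactly when $m=1$ or $m$ is even.

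## 1. Introduction

In work [1], Gluskin proposes to see nonlinearity as an influence of the state on the "structure" of a linear system, and argues from switched circuits and physical examples that this description is more constructive than the usual one. The proposal is supported there heuristically. Here we turn it, for smooth time-invariant systems, into an exact existence theorem, and we determine how far it can be made algorithmic.

We start from

$$dx/dt=f(x)+B(x)u,\qquad x\in\mathbb R^n,\quad u\in\mathbb R^m,\quad f(0)=0, \tag{1}$$

with $f$ and $B$ smooth ($C^\infty$) on $\mathbb R^n$. The form advocated in [1] is

$$dx/dt=A(x)x+B(x)u. \tag{1a}$$

A matrix function satisfying $A(x)x=f(x)$ will be called a *structure*. Substituting a known state $x_o$ in the matrices only, as in [1], gives the linear system

$$dx/dt=A(x_o)x+B(x_o)u. \tag{2}$$

One structure always exists, namely

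$$A_*(x)=\int_0^1 Df(tx)\,dt, \tag{3}$$

and for $n\ge2$ there are infinitely many. The real question is whether some structure makes the systems (2) usable. We call a structure *feasible* on a set if the pair $(A(x),B(x))$ is stabilizable at each point of the set. This means that $A(x)+B(x)K$ is Hurwitz (has all its eigenvalues in the open left half-plane) for some $K$.

Feasibility is the standing hypothesis of the state-dependent Riccati method [2,3], the best-known application of (1a). For weights $Q,R>0$, it is equivalent to the existence of a stabilizing solution of

$$A(x)^TP+PA(x)-PB(x)R^{-1}B(x)^TP+Q=0, \tag{4}$$

from which one takes the feedback $u=-R^{-1}B(x)^TP(x)x$.

The closest earlier results are those of Liang and Lin [4] and of Lin, Vandewalle and Liang [5]. They give necessary and sufficient conditions for the existence of a suitable matrix *at a given state*, and describe such matrices. Shamma and Cloutier [6] obtain a stabilizing Riccati design under a sufficient condition, a Lyapunov function with star-convex level sets. Cloutier, Stansbery and Sznaier [7] show that a *particular* feedback may be unobtainable from (1a). Recent works [8,9] optimize over the choice of structure. To our knowledge, no necessary and sufficient condition has been given for the pointwise choices to be joinable into one continuous structure.

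Section 2 replaces the unknown matrix by an unknown feedback and gives a planar example. Section 3 derives the exact condition. Section 4 treats switching, and Section 5 treats decidability. Section 6 collects the conclusions. Two topological steps are carried out in the Appendices.

We assume throughout that

$$\operatorname{rank}B(x)=m\ge1\ \text{ for all }x,\qquad (Df(0),B(0))\ \text{ is stabilizable}. \tag{H}$$

The second requirement is necessary, since every continuous structure has $A(0)=Df(0)$. We fix $K_0$ with $Df(0)+B(0)K_0$ Hurwitz. With $B^+=(B^TB)^{-1}B^T$, put

$$w=B^+x,\qquad \xi=(I-BB^+)x,\qquad \eta=(I-BB^+)f.$$

Thus $\xi$ and $\eta$ are the components of the state and of the drift orthogonal to the input directions. For an open set $U\subset\mathbb R^n$, write $U'=U\setminus\{0\}$ and define

$$N=\{x\in U':\xi=0\},\qquad M=\{x\in U':|\xi|\,\eta=|\eta|\,\xi\}. \tag{5}$$

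Both sets are closed in $U'$, $N\subset M$, and $w\ne0$ on $N$. Writing $\mathbb R_+=[0,\infty)$, we call a feedback $k$ *non-radial* if $f(x)+B(x)k(x)\notin\mathbb R_+x$ for all $x\in U'$.

**Theorem 1.** *Under (H), the following are equivalent.*

*(a) There is a smooth feasible structure on $U$.*

*(b) There is a continuous feasible structure on $U$.*

*(c) There are matrices $A(x),K(x)$, $x\in U'$, not required to be continuous, such that $A(x)x=f(x)$, $A(x)+B(x)K(x)$ is Hurwitz, and the feedback $K(x)x$ is continuous on $U'$.*

*(d) There is a continuous non-radial feedback on $U'$.*

*(e) The map $w|_N$ extends to a continuous map $\varphi:M\to\mathbb R^m\setminus\{0\}$.*

**Theorem 2.** *Under (H), there are smooth structures $A_1,A_2$ on $\mathbb R^n$ and a smooth function $s:\mathbb R^n\to\mathbb R$ such that $A_1$ is feasible where $s\le1$ and $A_2$ is feasible where $s\ge-1$.*

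**Theorem 3.** *Fix $m$. Consider the problem of deciding whether a system (1) satisfying (H), with $f$ and $B$ polynomial with rational coefficients, has a continuous feasible structure on $\mathbb R^n$.*

*(i) If $m=1$ or $m$ is even, the problem is algorithmically decidable, with $n$ part of the data.*

*(ii) If $m\ge3$ is odd, the problem is undecidable. This remains so when $n=5m$, $B$ is constant, and the origin is globally asymptotically stable and locally exponentially stable for $u=0$.*

## 2. The "structures" and the concept of "non-radial" feedback

### *2.1. From a feedback to a structure*

If $H$ is Hurwitz and $x\ne0$, then $Hx\notin\mathbb R_+x$. This familiar restriction also appears in [10] in connection with convex Lyapunov functions. We need its smooth converse. The proof uses convexity and a partition of unity, in the manner of Artstein [11].

**Lemma 1.** *Let $g:U\to\mathbb R^n$ be smooth, with $g(x)\notin\mathbb R_+x$ on $U'$. If $0\in U$, let $g(0)=0$ and let $Dg(0)$ be Hurwitz. Then $g(x)=H(x)x$ for a smooth $H$ that is Hurwitz at every point of $U$.*

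*Proof.* At each $x\in U'$ there is a symmetric $P>0$ with $x^TPg(x)<0$. Indeed, if $g(x)$ is a negative multiple of $x$, any $P>0$ works. Otherwise the two vectors are independent, and we choose an inner product in which they form an obtuse angle. The same $P$ works at nearby points.

If $0\in U$, put $H_0(x)=\int_0^1Dg(tx)\,dt$ near $0$. There is a constant $P_0>0$ with $P_0H_0+H_0^TP_0<0$ on a small ball, and there $x^TP_0g(x)<0$ for $x\ne0$.

The conditions on $P$ are convex. A partition of unity therefore gives a smooth $P(x)>0$ with $x^TPg<0$ on $U'$, equal to $P_0$ near the origin if $0\in U$. On $U'$ define

$$a=\frac{x^TPg}{x^TPx}<0,\qquad H_1=aI+\frac{(gx^T-xg^T)P}{x^TPx}.$$

Then $H_1x=g$ and $PH_1+H_1^TP=2aP<0$.

If $0\notin U$, take $H=H_1$. Otherwise take $H=\gamma H_0+(1-\gamma)H_1$, where the smooth cutoff $\gamma:U\to[0,1]$ equals $1$ near $0$ and is supported in the part of the small ball where $P=P_0$. In both cases $Hx=g$ and $PH+H^TP<0$. ∎

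**Lemma 2.** *Let $k$ be a continuous non-radial feedback on $U$, equal to $K_0x$ near the origin if $0\in U$. Then there is a smooth feasible structure on $U$.*

*Proof.* The set of pairs $(x,u)$ with $x\in U'$ and $f(x)+B(x)u\notin\mathbb R_+x$ is open. By Whitney's approximation theorem we may therefore take $k$ smooth, without changing it near $0$. The matrix

$$K(x)=K_0+(k(x)-K_0x)x^T/|x|^2,\qquad K(0)=K_0,$$

is smooth and satisfies $K(x)x=k(x)$. Apply Lemma 1 to $g=f+Bk$ and set $A=H-BK$. Then $Ax=f$, and $A+BK=H$ is Hurwitz. ∎

At any $x\ne0$, the set $f(x)+\operatorname{Im}B(x)$ contains a whole line, so it is not contained in $\mathbb R_+x$. Hence some constant feedback is non-radial near $x$, and Lemma 2 applies. Near $0$, the structure (3) is feasible. Thus, *under (H), smooth feasible structures exist near every point*, and no pointwise test can distinguish between the systems considered here.

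### *2.2. From a structure to a feedback*

The implication (a)⇒(b) is trivial.

For (b)⇒(c), take the stabilizing solution $P(x)$ of (4) with $Q=I$ and $R=I$, and set $K=-B^TP$. The derivative of the left side of (4) with respect to $P$ is the Lyapunov operator of a Hurwitz matrix, so it is invertible. The implicit function theorem and the uniqueness of the stabilizing solution show that $P(x)$ is continuous.

For (c)⇒(d), put $k=K(x)x$. An equality $f+Bk=\mu x$ with $\mu\ge0$ would make $\mu$ an eigenvalue of $A+BK$, which is impossible.

### *2.3. An example: the double integrator*

Consider

$$\frac{dx}{dt}=(x_2-x_1^2)\begin{pmatrix}1\\2x_1\end{pmatrix}+\begin{pmatrix}-1\\1-2x_1\end{pmatrix}u. \tag{6}$$

In the global coordinates $y_1=x_1+x_2-x_1^2$, $y_2=x_2-x_1^2$, this system is $dy_1/dt=y_2$, $dy_2/dt=u$. It satisfies (H), is controllable, and is globally stabilized by the polynomial feedback $u=-y_1-y_2$.

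On the arc $x=(\tau,\tau^2+2)$, $-1\le\tau\le2$, direct substitution gives

$$x=\alpha f+\beta B,\qquad \alpha=\tfrac12(2-\tau)(1+\tau),\qquad \beta=2-\tau^2.$$

Inside the arc $\alpha>0$, and $\beta/\alpha$ runs from $+\infty$ to $-\infty$. Any feedback $k$ continuous on the arc therefore equals $\beta/\alpha$ at some interior point. At that point $f+Bk=x/\alpha\in\mathbb R_+x$.

Consequently, *system (6) has no continuous feasible structure on any open set containing this arc*. Since (c) also fails, the Riccati feedback is discontinuous however the structure and the weights are chosen at the individual states.

Intermediate-value obstructions to continuous stabilization are classical [12]. Here, however, smooth stabilization is possible, and the obstruction belongs to the representation (1a) itself.

## 3. The exact condition

It remains to prove (d)⇒(e)⇒(a).

### *3.1. The forbidden inputs*

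On $M\setminus N$ we have $\eta=\lambda\xi$, where $\lambda=|\eta|/|\xi|\ge0$ is continuous. Let $N_0=\{x\in N:\eta=0\}$.

Given a feedback $k$, put $v=B^+f+k$. The equation $f+Bk=\mu x$ is equivalent to the two equations $\eta=\mu\xi$ and $v=\mu w$. The first has no solution $\mu\ge0$ outside $M$ or on $N\setminus N_0$. It has the single solution $\lambda$ on $M\setminus N$, and every $\mu$ solves it on $N_0$. Therefore $k$ is non-radial exactly when

$$v\ne\lambda w\ \text{ on }M\setminus N,\qquad v\notin\mathbb R_+w\ \text{ on }N_0. \tag{7}$$

The function $\lambda$ may be unbounded, or have no limit, near $N$. Below, a term containing $\lambda$ is read as zero where its coefficient vanishes.

### *3.2. From a feedback to an extension*

Let $v$ be continuous and satisfy (7). We claim that $N$ has an open neighbourhood $O$ in $M$ on which $w\ne0$ and

$$v(x)\ne\mu w(x)\qquad\text{for all }x\in O\setminus N,\ \mu\ge\lambda(x).$$

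On approaching a point of $N\setminus N_0$, we have $\lambda\to\infty$, while $v$ stays bounded and $w$ stays away from zero. At a point of $N_0$, the conditions $w\ne0$ and $v\notin\mathbb R_+w$ hold, and they are open. This proves the claim.

Together with (7), the claim gives, at every point of $M\setminus N$,

$$\alpha w+\beta(\lambda w-v)\ne0\quad\text{if }\alpha,\beta\ge0,\ \alpha+\beta>0,\text{ and either }x\in O\text{ or }\alpha=0. \tag{8}$$

Choose a continuous $\chi:M\to[0,1]$, equal to $1$ near $N$ and supported in $O$. Then

$$\varphi=\chi w+(1-\chi)(\lambda w-v) \tag{9}$$

is continuous, equals $w$ on $N$, and has no zeros by (8). Thus (d) implies (e).

### *3.3. From an extension to a feedback*

Let $\varphi$ be as in (e). Choose a continuous $\chi_1:M\to[0,1]$, equal to $1$ near $N$ and supported in $\{\varphi\cdot w>0\}$. Put

$$v_1=-\varphi+(1-\chi_1)\lambda w. \tag{10}$$

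This function is continuous on $M$ and equals $-w$ on $N$. On $M\setminus N$ we have $\lambda w-v_1=\varphi+\chi_1\lambda w$. The last vector equals $\varphi$ where $\chi_1=0$, and has positive inner product with $w$ elsewhere. Hence $v_1$ satisfies (7).

If $0\notin U$, extend $k=v_1-B^+f$ from $M$ to $U$ by Tietze's theorem and apply Lemma 2.

Suppose that $0\in U$. The field $f+BK_0x$ has the form $H_0(x)x$ with $H_0(x)$ Hurwitz near $0$, so $K_0x$ is non-radial on a small open ball $D\subset U$ centred at $0$. Apply Section 3.2 on $D$ to $v_0=B^+f+K_0x$, obtaining $O_0$, $\chi_0$ and $\varphi_0$. The following statement is proved in Appendix 1.

**Lemma 3.** *If (e) holds, the extension $\varphi$ can be chosen equal to $\varphi_0$ on $M\cap\{|x|\le r\}$, for some $r>0$ smaller than the radius of $D$.*

Use this $\varphi$ in (10), and require also that the support of $\chi_1$ lie in $O_0\cup\{|x|>r\}$. Let $\gamma(x)\in[0,1]$ be continuous, equal to $1$ for $|x|\le r/2$ and to $0$ for $|x|\ge r$. Set $v=\gamma v_0+(1-\gamma)v_1$.

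We need to check (7) only for $|x|\le r$. There, on $M\setminus N$, formulas (9) and (10) give

$$\lambda w-v=\alpha w+\beta(\lambda w-v_0),$$

$$\alpha=(1-\gamma)(\chi_0+\chi_1\lambda),\qquad \beta=\gamma+(1-\gamma)(1-\chi_0).$$

Here $\alpha,\beta\ge0$, $\alpha+\beta\ge1$, and $\alpha=0$ outside $O_0$. By (8) for $v_0$, the vector is nonzero. On $N_0$ we have $v=\gamma v_0-(1-\gamma)w$, which is not in $\mathbb R_+w$ because $v_0\notin\mathbb R_+w$.

Now prescribe $k=v-B^+f$ on $M$ and $k=K_0x$ on $\{|x|\le r/2\}$. The two prescriptions agree on the overlap, and the union of the two sets is closed in $U$. Tietze's theorem and Lemma 2 give (a). Theorem 1 is proved. ∎

## 4. Switching "between two structures"

In [1], nonlinear switching is produced by a comparator that registers the level-crossings of a function of the state. Theorem 2 says that one such comparator always removes the obstruction.

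To prove it, take $M$ and $N$ for $U=\mathbb R^n$. Take $D$ and $\varphi_0$ as in Section 3.3, whose construction did not use (e), and let $\{|x|\le r\}\subset D$ with $r>0$. By Tietze's theorem there is a continuous $\varphi:\mathbb R^n\setminus\{0\}\to\mathbb R^m$, possibly with zeros, that equals $w$ on $N$ and $\varphi_0$ on $M\cap\{|x|\le r\}$. The open sets

$$U_1=\{|x|<r\}\cup\{x\ne0:\varphi(x)\ne0\},\qquad U_2=\{x:\xi(x)\ne0\}$$

cover $\mathbb R^n$, since $U_1\supset N\cup\{0\}$.

On $U_1$, condition (e) is satisfied by $\varphi$. On $U_2$, it is satisfied by any nonzero constant, because $U_2$ does not meet $N$. Theorem 1 gives smooth feasible structures $\tilde A_j$ on $U_j$.

The complements of $U_1$ and $U_2$ are closed and disjoint. Choose a smooth $s$ equal to $2$ on the first and to $-2$ on the second. Let $\gamma$ be a smooth function equal to $1$ on $(-\infty,1]$ and to $0$ on $[3/2,\infty)$. Then

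$$A_1=A_*+\gamma(s)(\tilde A_1-A_*),\qquad A_2=A_*+\gamma(-s)(\tilde A_2-A_*)$$

are smooth structures on all of $\mathbb R^n$ with the required properties. ∎

Both structures are feasible on the band $|s|\le1$, so the comparator may have hysteresis.

## 5. Can the condition be checked?

We use three published results.

* **Homotopy extension** (Borsuk [13]). Suppose that two maps from a closed subset of a metric space into a sphere, or into an open subset of $\mathbb R^m$, are homotopic. If one extends continuously to the whole space, so does the other.
* **Odd-dimensional spheres** (Vokřínek [14, Theorem 1]). For odd $d\ge3$, there is an algorithm that, given finite simplicial complexes $Y\subset X$ and a simplicial map $Y\to S^d$, decides whether the map extends continuously to $X$.
* **Even-dimensional spheres** (Čadek, Krčál, Matoušek, Vokřínek and Wagner [15, Theorem 1.1(a)]). For each fixed even $d\ge2$, the same problem is undecidable, already for $\dim X=2d$.

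Franek and Krčál [16] earlier connected the sphere extension problem with robust solvability of equations, where the same parity effect occurs (see also [14]). Our task is to carry it over to (1a), with stable polynomial systems of fixed order.

### *5.1. One input, or an even number of inputs*

For polynomial data, the sets (5) are semialgebraic and $w$ is rational. Appendix 2 computes a pair of finite complexes $N^*\subset M^*$ and a simplicial map $N^*\to S^{m-1}$ that extends to $M^*$ exactly when (e) holds.

For $m=1$, one checks that no component of $M^*$ contains vertices sent to both points of $S^0$. For $m=2$, the map defines a class in $H^1(N^*;\mathbb Z)$. It extends exactly when this class comes from $H^1(M^*;\mathbb Z)$, which is decided by integer linear algebra. For even $m\ge4$, we apply [14]. This proves Theorem 3(i).

### *5.2. A system built from an extension problem*

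Let $m\ge3$ be odd. Let $\Delta\subset\mathbb R^m$ be the simplex with vertices $e_1,\dots,e_m$ and $-\sum e_i$. Its boundary is a retract of $\mathbb R^m\setminus\{0\}$.

By [15], extendability of a simplicial map $h:Y\to\partial\Delta$ to a finite complex $X\supset Y$ of dimension $2m-2$ is undecidable. Using this particular triangulation of the sphere is no restriction. Any other maps simplicially onto $\partial\Delta$ with degree $\pm1$, by sending one top simplex onto a facet and all other vertices to the opposite vertex. Composing with this homotopy equivalence does not affect extendability.

Number the vertices of $X$ by $j=1,2,\dots$, put $h(j)=0$ for vertices outside $Y$, and extend $h$ linearly to a map $X\to\mathbb R^m$. Let

$$a_j=(1,j,\dots,j^{4m-3})\in\mathbb R^{4m-2},\qquad L_\sigma=\operatorname{span}\{a_j:j\in\sigma\},$$

where $\sigma$ is a simplex of $X$. Any $4m-2$ of the $a_j$ are independent, and two simplices together have at most $4m-2$ vertices. Thus $p\in L_\sigma$ has an expansion $p=\sum_{j\in\sigma}c_ja_j$ whose coefficients, completed by zeros, do not depend on the choice of $\sigma$. They are linear forms with rational coefficients on each $L_\sigma$, and are continuous on $\bigcup L_\sigma$.

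The state will be

$$x=(\zeta,p,z)\in\mathbb C\times\mathbb R^{4m-2}\times\mathbb R^m=\mathbb R^{5m}.$$

Pairing the coordinates of $p$, we regard $y=(\zeta,p)$ as a vector in $\mathbb C^{2m}$. For $\sigma\in X$, define the real algebraic set

$$S_\sigma:\quad \zeta=1,\quad p\in L_\sigma,\quad \sum c_j^2=1,\quad z=\sum c_j^2h(j).$$

For $\sigma\in Y$, choose a rational linear form $\ell_\sigma$ equal to $1$ on a facet of $\Delta$ containing $h(\sigma)$, and define

$$T_\sigma:\quad \ell_\sigma(z)=1,\quad \operatorname{Im}\zeta=0,\quad p\in L_\sigma,\quad \sum c_j^2=|\zeta|^2,\quad |\zeta|^2z=\sum c_j^2h(j).$$

Write $S=\bigcup S_\sigma$ and $T=\bigcup T_\sigma$. Neither set contains the origin.

Express the conditions in each list, except the first, as polynomial equations with rational coefficients. Let $F_\sigma$ and $G_\sigma$ be the respective sums of squares of these polynomials. The polynomial

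$$\rho=32\Big(|\zeta-1|^2+\prod_{\sigma\in X}F_\sigma\Big)\prod_{\sigma\in Y}\Big((1-\ell_\sigma(z))^2+G_\sigma\Big)$$

is nonnegative and has the zero set $S\cup T$. Consider the system

$$\frac{dy}{dt}=(1-\rho+i\rho)\,y,\qquad \frac{dz}{dt}=-z+u. \tag{11}$$

It is computable from $(X,Y,h)$, and its input matrix is constant and of rank $m$.

### *5.3. Stability of this system*

There is $\delta>0$ such that $\prod_{\sigma\in Y}(1-\ell_\sigma(z))^2\ge1/2$ for $|z|\le\delta$. Hence

$$\rho\ge16|\zeta-1|^2\qquad\text{for }|z|\le\delta. \tag{12}$$

In particular $\rho(0)\ge16$, so the linearization of (11) is Hurwitz and (H) holds.

Take $u=0$. Since $d|y|/dt=(1-\rho)|y|\le|y|$, solutions exist for all $t\ge0$. Also $z(t)=e^{-t}z(0)$, so (12) holds from some time $t_0$ on.

If $\zeta(0)=0$, then $\zeta\equiv0$, and $\rho\ge16$ after $t_0$. Otherwise $\zeta$ never vanishes, and we put $\vartheta=\log|\zeta|+\arg\zeta$, with a continuous choice of the argument. By (11),

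$$d\vartheta/dt=(1-\rho)+\rho=1.$$

If $|\zeta-1|<1/2$, then $\vartheta$ is within $\log2+\pi/6<\pi/2$ of a multiple of $2\pi$. Therefore, after $t_0$, we have $\rho\ge4$ whenever $\cos\vartheta\le0$. In an interval of length $t$, this occurs for a total time of at least $(t-\pi)/2$.

In both cases the integral of $\rho$ over $[t_0,t_0+t]$ is at least $2t-2\pi$, and

$$|y(t_0+t)|\le e^{2\pi}e^{-t}|y(t_0)|.$$

Thus all solutions tend to the locally exponentially stable origin.

### *5.4. Feasibility is equivalent to extendability*

For (11) we have $w=z$, $\xi=(y,0)$ and $\eta=((1-\rho+i\rho)y,0)$. When $y\ne0$, the vector $\eta$ is a nonnegative multiple of $\xi$ exactly when $\rho=0$. Hence

$$N=\{y=0,\ z\ne0\},\qquad M=N\cup S\cup T.$$

Suppose that $h|_Y$ has an extension $\bar h:X\to\partial\Delta$. Let $\kappa:S\to X$ send a point to the point with barycentric coordinates $c_j^2$. Define

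$$\varphi=\bar h\circ\kappa\ \text{ on }S,\qquad \varphi=z\ \text{ on }N\cup T.$$

The sets $S$ and $N$ are disjoint. On $S\cap T$ we have $\kappa\in Y$ and $z=h(\kappa)$, so the two definitions agree. On $T_\sigma$ we have $z\ne0$, since $\ell_\sigma(z)=1$. The pieces are closed in $M$, so $\varphi$ is continuous and (e) holds.

Conversely, let $\varphi$ be as in (e). For $q\in X$ with barycentric coordinates $q_j$, put $p(q)=\sum\sqrt{q_j}\,a_j$. Then

$$\Phi(q)=\varphi(1,p(q),h(q))$$

is a continuous map $X\to\mathbb R^m\setminus\{0\}$. For $q\in Y$ and $0\le t\le1$, the point $(t,tp(q),h(q))$ lies in $T$. At $t=0$ it lies in $N$, where $\varphi$ takes the value $h(q)$. Thus $\Phi|_Y$ is homotopic to $h|_Y$. By homotopy extension and retraction onto $\partial\Delta$, the map $h|_Y$ extends to $X$.

By Theorem 1, system (11) has a continuous feasible structure exactly when $h|_Y$ extends. This proves Theorem 3(ii). ∎

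### *5.5. A comment on polynomial structures*

In practice one often searches among polynomial structures on a bounded region.

**Corollary.** *Let $f$ be polynomial. If (e) holds on $\mathbb R^n$, then on each closed ball there is a feasible polynomial structure. For odd $m\ge3$ and $n=5m$, however, no computable function of the system and of the (integer) radius bounds the least degree of such a structure.*

*Proof.* Let $A$ be a smooth feasible structure. The matrix $A_*$ is polynomial, and each row $e$ of $A-A_*$ satisfies $\sum_i x_ie_i=0$. Differentiation gives $e_j=-\sum_i x_i\partial_je_i$. It follows that

$$e_j(x)=\sum_i x_i\omega_{ij}(x),\qquad \omega_{ij}(x)=\int_0^1t\,(\partial_ie_j-\partial_je_i)(tx)\,dt,$$

because the sum on the right of the first formula is $\int_0^1\frac{d}{dt}[t\,e_j(tx)]\,dt$. Approximating the skew matrix $\omega$ by skew polynomial matrices gives exact polynomial structures converging to $A$ uniformly on the ball. Stabilizability is an open condition, so they are eventually feasible there.

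All points used in the converse part of Section 5.4 lie in an open ball of computable radius. Applying Theorem 1 to that ball, we see that (11) has a feasible polynomial structure on its closure exactly when $h|_Y$ extends. For a given degree bound, the existence of such a structure is a first-order statement over the reals, and is decidable by Tarski's theorem [17]. A computable bound would thus contradict [15]. ∎

## 6. Conclusions and final remarks

The proposal of [1] can now be judged exactly in the setting (H). The main points are the following.

1. A feasible form (1a) always exists locally. It exists globally, with a smooth matrix, precisely when $B^+x$ extends without zeros from $N$ to $M$. For constant $B$ and $U=\mathbb R^n$, this says that the punctured input subspace $N$ is a retract of $M$.

2. When the condition fails, no design that makes the frozen closed-loop matrices Hurwitz can give a continuous feedback. Example (6) shows that this can happen for a linear system in nonlinear coordinates.

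3. State-dependent switching, the main illustration in [1], is sometimes unavoidable even in the feasible description of a smooth system. Two structures are always enough.

4. Whether one structure is enough is decidable for polynomial systems with $1,2,4,6,\dots$ independent inputs, and undecidable for those with $3,5,7,\dots$ independent inputs.

5. If the rank assumption is dropped, adding zero columns to $B$ gives undecidability for every $m\ge3$. We have not treated varying rank with $m\le2$, explicit time dependence, or the detectability requirement that arises for a singular weight $Q$. Feasibility makes the Riccati design well defined, but does not by itself guarantee global stability of the resulting closed loop.

## Appendix 1: The equilibrium adds no obstruction

We prove Lemma 3. The idea is that, once the multiplier $\lambda$ is recorded as a coordinate, the set $M$ becomes a product near the origin.

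### *A1.1. Coordinates near the origin*

Let

$$W=\{(x,\theta)\in U'\times[0,1]:\ \theta\xi(x)=(1-\theta)\eta(x)\}.$$

The projection $W\to M$ is onto and closed, hence a quotient map. Its fibre is $\{\lambda/(1+\lambda)\}$ over $M\setminus N$, $\{1\}$ over $N\setminus N_0$, and $[0,1]$ over $N_0$. In particular, $(x,1)\in W$ exactly when $x\in N$.

Put $g=f+BK_0x$. For $x\in U'$, we have $(x,\theta)\in W$ exactly when

$$\theta x-(1-\theta)g(x)=B(x)c \tag{A1}$$

for some $c\in\mathbb R^m$. This $c=B^+(\theta x-(1-\theta)g)$ is continuous, and tends to zero with $x$, uniformly in $\theta$.

At $x=0$, $c=0$, the $x$-derivative of the difference of the two sides of (A1) is $\theta I-(1-\theta)Dg(0)$. It is invertible for all $\theta\in[0,1]$, since $Dg(0)$ is Hurwitz. By the implicit function theorem and compactness of $[0,1]$, there are a closed ball $D_1\subset D$ centred at $0$ and $\varepsilon>0$ with the following property. For $|c|\le\varepsilon$, equation (A1) has exactly one solution $\hat x(c,\theta)$ in $D_1$, and this solution is continuous and lies in the interior of $D_1$. It vanishes exactly when $c=0$, because $B(0)$ is injective.

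Thus $(c,\theta)$ are coordinates identifying the closed subset

$$E=\{(x,\theta)\in W:x\in D_1,\ |c|\le\varepsilon\}$$

with $\{0<|c|\le\varepsilon\}\times[0,1]$. The part of $E$ where $|c|<\varepsilon$ is open in $W$. Choose $r>0$ so small that the ball $\{|x|\le r\}$ lies in $D_1$ and all points of $W$ over it have $|c|\le\varepsilon/4$.

### *A1.2. Joining the two extensions*

Let $\beta:[0,\varepsilon]\to[0,1]$ be continuous, zero on $[0,\varepsilon/4]$ and at $\varepsilon$, and equal to $1$ at $\varepsilon/2$. On $E$, put

$$\tilde x=\hat x\big(c,\ \theta+\beta(|c|)(1-\theta)\big)\in M\cap D.$$

Define $\Psi:W\to\mathbb R^m\setminus\{0\}$ by

$$\Psi(x,\theta)=\begin{cases}\varphi_0(\tilde x)&\text{on }E,\ |c|\le\varepsilon/2,\\ \varphi(\tilde x)&\text{on }E,\ |c|\ge\varepsilon/2,\\ \varphi(x)&\text{outside }E.\end{cases}$$

At $|c|=\varepsilon/2$ we have $\tilde x\in N$, where $\varphi=\varphi_0=w$. At $|c|=\varepsilon$ we have $\tilde x=x$. Hence $\Psi$ is continuous. Moreover, $\Psi(x,1)=w(x)$ on $N$, and $\Psi(x,\theta)=\varphi_0(x)$ for $|x|\le r$.

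It remains to make $\Psi$ constant on the fibres over $N_0$. On the closed set $C=\{(x,\theta)\in W:x\in N\text{ or }|x|\le r\}$, consider the homotopy

$$\Psi_t(x,\theta)=\begin{cases}\Psi(x,\theta+t(1-\theta))&\text{if }x\in N,\\ \varphi_0(x)&\text{if }|x|\le r.\end{cases}$$

Both lines give $w(x)$ on the overlap. Since $\Psi_0=\Psi|_C$, homotopy extension shows that $\Psi_1$ extends to a map $W\to\mathbb R^m\setminus\{0\}$. This map equals $w(x)$ over $N$, so it is constant on every fibre of $W\to M$. It therefore descends to a continuous map on $M$, equal to $w$ on $N$ and to $\varphi_0$ for $|x|\le r$. ∎

## Appendix 2: Reduction of the condition to finite complexes

Identify $\mathbb R^n$ with the open unit ball by $x\mapsto x/(1+|x|)$. The effective triangulation theorem [17] computes a triangulation of a compact semialgebraic set in which each of finitely many given semialgebraic subsets is a union of open simplices. Apply it to the closed unit ball and the subsets $M$, $N$ and $N\cap\{\pm w_i>0\}$, $i=1,\dots,m$.

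In the barycentric subdivision, let $M^*$ be the subcomplex spanned by the barycentres $b_\sigma$ of the open simplices $\sigma\subset M$. Define $N^*$ in the same way. Then $M^*\subset M$ and $N^*\subset N$.

A point $x\in M$ is a combination $\sum\alpha_jb_{\sigma_j}$, with positive coefficients, along a chain of faces $\sigma_0<\dots<\sigma_l$, where $x\in\sigma_l\subset M$. Deleting the terms with $\sigma_j\not\subset M$ and renormalizing defines a continuous retraction $\pi:M\to M^*$. The segment from $x$ to $\pi(x)$ stays in $\sigma_l$. Since $N$ is closed in $M$, we have $\pi(N)\subset N^*$, and $\pi|_N$ is homotopic to the identity within $N$.

If $w|_{N^*}$ has a nowhere zero extension to $M^*$, composing it with $\pi$ and using homotopy extension gives (e). The converse follows by restriction.

Finally, for each open simplex $\sigma\subset N$, choose an index and a sign with $\pm w_i>0$ on $\sigma$, and send $b_\sigma$ to $\pm e_i$. If $\sigma$ is a face of an open simplex $\sigma'\subset N$, the same inequality holds on $\sigma'$, because $w$ is continuous on $N$ and the sign of $w_i$ is constant on $\sigma'$. Thus the vectors assigned along a chain all have positive inner product with $w$ on its largest simplex. In particular, no two of them are opposite.

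We obtain a simplicial map from $N^*$ to the boundary of the polytope $\operatorname{conv}\{\pm e_i\}$, which is a sphere $S^{m-1}$. The straight-line homotopy from this map to $w|_{N^*}$ avoids zero. Hence the simplicial map extends to $M^*$ exactly when (e) holds. ∎
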